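\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\Gamma_d(q)}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Higher rank lamplighter groups: a short proof]{A short proof that higher rank lamplighter groups are graph automatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of B\'erub\'e, Palnitkar and Taback that the Diestel-Leader groups $\GG$ are graph automatic. After one change of variable, the elements of the ring defining $\GG$ have unique finite digit expansions, and multiplication by any generator is checked by an automaton which stores a single carry.
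\end{abstract}

\maketitle

\section{Introduction}

A finitely generated group is automatic if its elements can be named by a regular language of words in the generators, in such a way that finite state automata recognize right multiplication by the generators. Such a structure solves the word problem in quadratic time, but it places strong restrictions on the group. For example, an automatic group has type $F_\infty$, and a nilpotent automatic group is virtually abelian \cite{WordProc}.

Kharlampovich, Khoussainov and Miasnikov \cite{KKM} kept the automata but allowed the names to be words over any finite alphabet. The resulting \emph{graph automatic} groups still have word problem solvable in quadratic time. Among them are the groups $\Z^n\rtimes_A\Z$ and the lamplighter groups $\Z_q\wr\Z$ \cite{KKM}, as well as the Baumslag-Solitar groups \cite{BK}. In this paper we give a new proof of the following theorem of B\'erub\'e, Palnitkar and Taback.

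\begin{theorem}[\cite{BPT}]\label{thm:main}
For every $d\geq 3$, each Diestel-Leader group $\GG$ is graph automatic.
\end{theorem}

These groups, also called higher rank lamplighter groups, were constructed by Bartholdi, Neuhauser and Woess \cite{BNW}, who showed that $\GG$ has type $F_{d-1}$ but not $F_d$. In particular, it is not automatic. Their word metric is studied in \cite{ST}, and their relation to affine arithmetic groups in \cite{CV}. Each is a semidirect product $\RR\rtimes\Z^{d-1}$, where
$$\RR=K[t,f^{-1}],\qquad f=(t+l_1)\cdots(t+l_{d-1}),$$
and $K$ is a commutative ring with $q$ elements. The difficulty in Theorem~\ref{thm:main} is to encode the elements of $\RR$ so that multiplication by each $t+l_i$ can be recognized by an automaton.

The proof in \cite{BPT}, which is the only earlier one we know, splits an element of $\RR$ into $d$ partial fractions and follows each of them through a Laurent series computation. The outcome depends on the type of the generator and on which partial fraction is considered. One coefficient depends on all the other partial fractions, and needs a machine of its own. The machines for the various cases are then spliced together with offsets.

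We replace all of this by the substitution
$$z=t+f^{-1}.$$
It shows that $\RR$ is a free module of rank $d$ over the polynomial ring $K[z]$. Thus an element of $\RR$ is a finite string of digits in base $z$, and multiplication by $t+l_i$ produces carries which travel only one place. No partial fractions or infinite series appear, and one construction serves for all generators. The proof works for every coefficient ring $K$, and also for $d=2$. It does not need the additional assumption of \cite{BPT} that the $l_i$ are invertible, which cannot be met, for instance, by $\Gamma_3(2)$.

Several ingredients are borrowed. Our coordinates on $\GG$ and the unary encoding of exponents are those of \cite{BPT}. The substitution is the linear change of variable from the proof of Noether normalization \cite[Chapter 13]{Eis}, and the polynomial $(t-z)f+1$ to which it leads has the shape of those used by Ankeny, Brauer and Chowla \cite{ABC} to produce number fields with explicit units. Once $\GG$ is seen as $K[z]^d\rtimes\Z^{d-1}$, the argument parallels the one for $\Z^n\rtimes_A\Z$ in \cite{KKM}; see also \cite{MS}. Checking a linear equation by storing a carry is classical, and for polynomials over a finite field we refer to \cite{RW}. Digit expansions in quotients of polynomial rings are studied in \cite{SSTW}, and are used to build graph automatic structures on torus bundle groups in \cite{BKr}. Our contribution is the choice of the base $z$ for the present problem. Apart from the description of $\GG$ and its generators in \cite{BNW}, we use no result from these sources.

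\section{Diestel-Leader Groups}
\label{sec:DL}

Fix $d\geq 2$, a commutative ring $K$ with identity of order $q\geq 2$, and elements $l_1,\dots,l_{d-1}\in K$ whose pairwise differences are invertible. Put
$$p_i=t+l_i\quad(1\leq i\leq d-1),\qquad f=p_1\cdots p_{d-1},$$
and let
$$\RR=K[t,p_1^{-1},\dots,p_{d-1}^{-1}]=K[t,f^{-1}].$$
The polynomial $f$ is monic of degree $d-1$. It is therefore not a zero divisor, and $K[t]$ is a subring of $\RR$. For $\bm\in\Z^{d-1}$ write $p^{\bm}=p_1^{m_1}\cdots p_{d-1}^{m_{d-1}}$.

The Diestel-Leader group $\GG$ consists of the matrices
$$[\bm,R]=\begin{pmatrix}p^{\bm}&p^{\bm}R\\0&1\end{pmatrix},\qquad \bm\in\Z^{d-1},\ R\in\RR .$$
As $p^{\bm}$ is a unit, the upper right entry is an arbitrary element of $\RR$. The matrix determines $\bm$, and hence $R$. Indeed, if $p^{\bm}=1$ with some $m_i\neq0$, then clearing denominators and setting $t=-l_i$ would equate $0$ with a unit of $K$.

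To list the generators uniformly, let $\be_1,\dots,\be_{d-1}$ be the standard basis of $\Z^{d-1}$, and set $p_d=1$ and $\be_d=\mathbf{0}$. The generating set $S_{d,q}$ of \cite{BNW} then consists of the matrices
$$s_{i,j,b}=\begin{pmatrix}p_ip_j^{-1}&bp_j^{-1}\\0&1\end{pmatrix},\qquad 1\leq i,j\leq d,\quad i\neq j,\quad b\in K .$$
It is symmetric, since $s_{i,j,b}^{-1}=s_{j,i,-b}$, and the associated Cayley graph is the Diestel-Leader graph $DL_d(q)$. In the terminology of \cite{BPT}, the generators with $j=d$ have type 1, those with $i=d$ are their inverses, and the others have type 2. The top row of $[\bm,R]\,s_{i,j,b}$ is $\bigl(p^{\bm}p_ip_j^{-1},\ p^{\bm}(R+bp_j^{-1})\bigr)$, so
\begin{equation}\label{eqn:mult}
[\bm,R]\,s_{i,j,b}=[\bm',R']
\quad\Longleftrightarrow\quad
\bm'=\bm+\be_i-\be_j\ \text{ and }\ p_iR'=p_jR+b .
\end{equation}

Call a polynomial in $K[t]$ of degree less than $d$ a \emph{digit}. The digits, including $0$, form a finite additive group $\DD$ which contains $K$. The following lemma is the key to the proof.

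\begin{lemma}[Expansion Lemma]\label{lemma:expansion}
Let $z=t+f^{-1}$. Every element of $\RR$ has a unique expression $\sum_{k\geq0}a_kz^k$ in which the $a_k$ are digits, all but finitely many of them zero.
\end{lemma}

\begin{proof}
We have $\RR\cong K[t,Y]/(1-Yf)$, with $Y$ corresponding to $f^{-1}$. The invertible change of variable $Z=t+Y$ gives
$$\RR\cong K[Z][t]/(F),\qquad F=(t-Z)f+1,$$
with $Z$ corresponding to $z$. As a polynomial in $t$ over $K[Z]$, $F$ is monic of degree $d$. Division with remainder by a monic polynomial is valid over any commutative ring, so each class modulo $F$ contains exactly one polynomial of degree less than $d$ in $t$. Collecting powers of $Z$ writes this polynomial uniquely as $\sum_k a_kZ^k$ with $a_k\in\DD$.
\end{proof}

The identity $zf=tf+1$ tells us how to carry. If $h\in K[t]$ has degree at most $d$, and $\gamma$ is its coefficient of $t^d$, then
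\begin{equation}\label{eqn:carry}
h=\lambda(h)+\kappa(h)z,\qquad\text{where}\quad \lambda(h)=h-\gamma(tf+1)\quad\text{and}\quad\kappa(h)=\gamma f .
\end{equation}
Both $\lambda(h)$ and $\kappa(h)$ are digits, because $f$ is monic of degree $d-1$.

\section{Graph Automatic Groups}
\label{sec:automatic}

We recall the definitions from \cite{KKM}. Let $\Lambda$ be a finite alphabet and $\diamond\notin\Lambda$ a padding symbol.

\begin{defn}[convolution]
Given $w_1,\dots,w_k\in\Lambda^*$, pad each word on the right with copies of $\diamond$ to the length of the longest, and write the results as the rows of an array. The sequence of columns is the \emph{convolution} $\otimes(w_1,\dots,w_k)$. It is a word over the alphabet
$$\Lambda^{(k)}=(\Lambda\cup\{\diamond\})^k\setminus\{(\diamond,\dots,\diamond)\}.$$
For languages $L_1,\dots,L_k$, we write $\otimes(L_1,\dots,L_k)$ for the set of all convolutions with $w_r\in L_r$ for each $r$.
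\end{defn}

When words over $\Lambda^{(k)}$ are themselves convolved, we use the column $(\diamond,\dots,\diamond)$ as their padding symbol. A convolution of convolutions is then just the convolution of all the rows involved.

\begin{defn}[graph automatic group]
A group $G$ with finite symmetric generating set $X$ is \emph{graph automatic} if there is a bijection $\nu$ from $G$ to a regular language over some finite alphabet, such that for every $s\in X$ the \emph{multiplier language}
$$\mathcal{L}_s=\{\otimes(\nu(g),\nu(gs))\mid g\in G\}$$
is regular. The word $\nu(g)$ is the \emph{normal form} of $g$.
\end{defn}

We need one standard fact about convolutions.

\begin{lemma}\label{lemma:conv}
If $L_1,\dots,L_k$ are regular, then so is $\otimes(L_1,\dots,L_k)$.
\end{lemma}

\begin{proof}
A word over $\Lambda^{(k)}$ lies in this language exactly when its $r$-th row lies in $L_r\{\diamond\}^*$ for every $r$. Run automata for these $k$ conditions in parallel.
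\end{proof}

\section{A regular language of normal forms}
\label{sec:nf}

Encode an integer $m$ by the word $\pi(m)=x^m$ if $m\geq0$, and by $\pi(m)=y^{-m}$ if $m<0$. Then $\pi$ is a bijection from $\Z$ to the regular language $\PP=x^*\cup y^*$.

Encode $R=\sum_k a_kz^k\in\RR$ by its string of digits $\sigma(R)=a_0a_1a_2\cdots$, ending at the last nonzero digit, with $\sigma(0)$ the empty word. By the Expansion Lemma, $\sigma$ is a bijection from $\RR$ to the regular language $\cS$ of words over $\DD$ which do not end in $0$.

Define the normal form of a group element by
$$\nu([\bm,R])=\otimes\bigl(\pi(m_1),\dots,\pi(m_{d-1}),\sigma(R)\bigr).$$
Since a convolution determines its rows, Lemma~\ref{lemma:conv} gives the following.

\begin{prop}\label{prop:nf}
The map $\nu$ is a bijection from $\GG$ to the regular language $\NN=\otimes(\PP,\dots,\PP,\cS)$.
\end{prop}

\section{Multiplier languages}
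\label{sec:mult}

\begin{theorem}\label{thm:mult-lang}
For each $s\in S_{d,q}$, the multiplier language $\mathcal{L}_s$ defined by $\nu$ is regular.
\end{theorem}

Fix $s=s_{i,j,b}$. Equation \eqref{eqn:mult} imposes a separate condition on each coordinate. Accordingly, write $\be_i-\be_j=(\epsilon_1,\dots,\epsilon_{d-1})$, where each $\epsilon_r\in\{-1,0,1\}$, and define
\begin{align*}
\PP_\epsilon&=\{\otimes(\pi(m),\pi(m+\epsilon))\mid m\in\Z\},\\
\cS_s&=\{\otimes(\sigma(R),\sigma(R'))\mid R,R'\in\RR,\ p_iR'=p_jR+b\}.
\end{align*}
By \eqref{eqn:mult}, the language $\mathcal{L}_s$ is obtained from $\otimes(\PP_{\epsilon_1},\dots,\PP_{\epsilon_{d-1}},\cS_s)$ by a fixed permutation of the $2d$ rows, which only renames the letters. The languages
$$\PP_0=\binom{x}{x}^{*}\cup\binom{y}{y}^{*}
\qquad\text{and}\qquad
\PP_1=\binom{x}{x}^{*}\binom{\diamond}{x}\ \cup\ \binom{y}{y}^{*}\binom{y}{\diamond}$$
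are regular, and so is $\PP_{-1}$, which is $\PP_1$ with its rows exchanged. By Lemma~\ref{lemma:conv}, Theorem~\ref{thm:mult-lang} will follow once we show that $\cS_s$ is regular.

\section{Construction of the automaton}
\label{sec:aut}

\begin{prop}\label{prop:aut}
For each $s=s_{i,j,b}$, the language $\cS_s$ is regular.
\end{prop}

\begin{proof}
Let $M_s$ be the automaton with state set $\DD$, start state $b$ and single accept state $0$, whose transitions are as follows. It treats $\diamond$ as the digit $0$. On reading $\binom{a}{a'}$ in state $c$, it forms the polynomial $h=p_ja-p_ia'$, which has degree at most $d$. If $c+\lambda(h)=0$ it moves to state $\kappa(h)$, and otherwise it rejects.

Let $R,R'\in\RR$. Replacing $\diamond$ by $0$, write $\otimes(\sigma(R),\sigma(R'))$ as
$$\binom{a_0}{a'_0}\binom{a_1}{a'_1}\cdots\binom{a_{n-1}}{a'_{n-1}},\qquad n\geq0 .$$
Put $h_k=p_ja_k-p_ia_k'$, and let $c_0=b$ and $c_{k+1}=\kappa(h_k)$. By \eqref{eqn:carry},
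$$b+p_jR-p_iR'\;=\;b+\sum_{k=0}^{n-1}h_kz^k\;=\;\sum_{k=0}^{n-1}\bigl(c_k+\lambda(h_k)\bigr)z^k+c_nz^n .$$
Every coefficient on the right is a digit. By the uniqueness in the Expansion Lemma, $p_iR'=p_jR+b$ holds if and only if
$$c_k+\lambda(h_k)=0\quad\text{for }0\leq k<n,\qquad\text{and}\qquad c_n=0 .$$
These equations say precisely that $M_s$ passes through the states $c_0,c_1,\dots,c_n$ and accepts. Hence $\cS_s$ is the intersection of the language of $M_s$ with $\otimes(\cS,\cS)$, which is regular by Lemma~\ref{lemma:conv}.
\end{proof}

This proves Theorem~\ref{thm:mult-lang}. Together with Proposition~\ref{prop:nf}, it shows that $\nu$ is a graph automatic structure for $\GG$, and the proof of Theorem~\ref{thm:main} is complete.

\end{document}
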